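\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sX}{\mathcal X}
\newcommand{\wh}[1]{{\widehat{#1}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mon}{\operatorname{Mon}}

\title[Simple branching and the Voisin map]{Tangent planes, simple branching, and the monodromy of the Voisin map}
\author{Claude}
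\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J42, 14J70, 14E20}
\keywords{Cubic fourfolds, Fano variety of lines, Voisin map, monodromy}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of F.~Giovenzana and L.~Giovenzana that the Voisin self-map of the variety of lines $F$ of a general cubic fourfold has monodromy group $S_{16}$. Differentiating a local equation of the branch divisor with respect to the cubic shows that the branching is simple, and the theorem then follows because $F$ is simply connected.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The lines on a smooth complex cubic fourfold $Y\subset\P^5$ are parametrised by a smooth projective fourfold $F$. Beauville and Donagi \cite{BD} showed that $F$ is a deformation of the Hilbert square of a K3 surface. It is therefore a hyperk\"ahler manifold and, in particular, simply connected.

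In \cite{Voisin}, Voisin constructed a rational map $\psi\colon F\dashrightarrow F$ of degree $16$, whose geometry was further studied in \cite{Amerik, GK-lines, GK-monodromy}. Gounelas and Kouvidakis raised the problem of computing its monodromy group in \cite{GK-monodromy}, and F.~Giovenzana and L.~Giovenzana \cite{GG} proved that this group is $S_{16}$ when $Y$ is general. Their theorem has since been applied by Verni \cite{Verni} to Galois covers of hyperk\"ahler manifolds.

The proof in \cite{GG} follows the method of Harris \cite{Har}: one finds a transposition and proves $2$-transitivity. The transposition rests on \cite[Theorem~B]{GK-monodromy}, which is obtained by degenerating to the Fermat cubic. The $2$-transitivity uses the Lehn--Lehn--Sorger--van Straten eightfold, the fixed locus of its involution, a second map of Voisin, and the degenerations of Cayley cubic surfaces.

The purpose of this paper is to give a proof which needs none of these ingredients. Beyond the construction of $\psi$ and its degree, the only specific input is that $F$ is a smooth, connected, simply connected fourfold. We show that every local monodromy around a divisor is trivial or a transposition. Since these elements generate the group, ordinary transitivity is enough to conclude.

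\bigskip

To state the results, we fix some notation. For a general line $L\subset Y$, exactly one plane $\Pi$ is tangent to $Y$ all along $L$. It cuts out a curve $2L+R$, and $\psi(L)$ is the line $R$. In Section~\ref{sec:planes} we resolve $\psi$ by means of the variety $\wh F$ of all pairs $(R,\Pi)$ such that $\Pi\cap Y=2L+R$ for some line~$L$:
\begin{equation}\label{diag:res}
\vcenter{\xymatrix{
&\wh F\ar[ld]_{\pr}\ar[rd]^{\wh\psi}\\
F\ar@{-->}[rr]^{\psi} && F
}}
\qquad\quad \pr(R,\Pi)=L,\quad \wh\psi(R,\Pi)=R.
\end{equation}

In Section~\ref{sec:branching} we determine how $\wh\psi$ branches in codimension $1$.

\begin{theorem}[see Theorem~\ref{thm:simple}]
Let $Y$ be a general cubic fourfold. A general point of any prime divisor of $F$ has $15$ or $16$ preimages under $\wh\psi$.
\end{theorem}

This statement can also be obtained by combining \cite[Theorem~B]{GK-monodromy} with \cite[Proposition~2.7]{GG}. We prove it directly, by keeping $R$ fixed and moving the cubic. The plane $\Pi$ at a ramification point is then given by four partial derivatives of an equation of the branch divisor. This one formula shows both that the ramification point is unique and that its index is $2$. It is modelled on the classical recovery of the double root of a polynomial from the gradient of the discriminant, an instance of projective biduality; see \cite[Chapters~1 and~12]{GKZ}.

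In Section~\ref{sec:monodromy} we deduce the main theorem. The argument is the classical one for the Galois group of a Morse polynomial, see \cite[Section~4.4]{Serre}, with $F$ in place of the affine line.

\begin{theorem}[see Theorem~\ref{thm:main}]
For a general cubic fourfold, the Voisin map $\psi$ has monodromy group $S_{16}$.
\end{theorem}

We work over $\CC$. A property holds for a \emph{general} point of an irreducible variety if it holds on a non-empty Zariski open subset.

\section{Planes tangent along a line}\label{sec:planes}

In this section we state the two results on cubic fourfolds which we take from the literature. We then construct Diagram~\eqref{diag:res} in a family over the space of cubics.

Let $A:=H^0(\P^5,\sO(3))\simeq\CC^{56}$, and let $U\subset A$ be the open set of forms $f$ such that $Y=V(f)$ is smooth and contains no plane. It is non-empty, because planes depend on $9$ parameters and each of them imposes $10$ conditions. For a line $R\subset\P^5$, we write $A_R\simeq\CC^{52}$ for the space of cubic forms vanishing on $R$, and we set $U_R:=U\cap A_R$.

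\begin{theorem}[\textit{cf.} \cite{BD, Beauville}]\label{thm:BD}
The variety of lines $F$ of a smooth cubic fourfold is a smooth projective fourfold, which is connected and simply connected.
\end{theorem}

Let $f\in U$ and $L\in F$. The linear space $\Lambda_L:=\bigcap_{p\in L}T_pY$ contains $L$ and is the projectivised kernel of
\[
\CC^6\longrightarrow H^0(L,\sO(2))\simeq\CC^3,\qquad a\longmapsto(\partial_af)|_L,
\]
so it has dimension at least $2$. A plane $\Pi\supset L$ lies in $\Lambda_L$ if and only if $f|_\Pi$ vanishes doubly along $L$, that is, if and only if $\Pi\cap Y=2L+R$ for a line $R$, possibly equal to $L$. When $\Lambda_L$ is itself a plane, $R$ is determined by $L$, and one puts $\psi(L):=R$.

\begin{theorem}[\textit{cf.} \cite{Voisin, Amerik}]\label{thm:Voisin}
Let $Y$ be a general cubic fourfold. Then $\Lambda_L$ is a plane for general $L\in F$, and $\psi\colon F\dashrightarrow F$ is a dominant rational map of degree $16$.
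\end{theorem}

\begin{definition}
For $f\in U_R$, a \emph{contact plane} of $(f,R)$ is a plane $\Pi\supset R$ such that $\Pi\cap V(f)=2L+R$ for some line $L$. We denote the number of contact planes, possibly infinite, by $N(f,R)$, and we set
\begin{align*}
\sF&:=\{(f,R)\in U\times\Gr(2,6)\mid f\in U_R\},\\
\sX&:=\{(f,R,\Pi)\mid (f,R)\in\sF\text{ and $\Pi$ is a contact plane of }(f,R)\}.
\end{align*}
Fixing $f$ in $\sX$ gives the variety $\wh F$ of pairs $(R,\Pi)$. Fixing $R$ gives a variety $X_R\subset U_R\times\P^3$ of pairs $(f,\Pi)$, where $\P^3$ parametrises the planes through $R$.
\end{definition}

The variety $\sF$ is open in a vector bundle over $\Gr(2,6)$, so it is irreducible of dimension $8+52=60$. The variety $\sX$ is a version of the universal family of \cite[Proposition~4.2]{GK-lines}. The next two lemmas are essentially known, and we include their proofs.

\begin{lemma}\label{lem:universal}
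The varieties $\sX$ and $X_R$ are smooth and irreducible, of dimensions $60$ and $52$. The projections $\sX\to\sF$ and $X_R\to U_R$ are proper.
\end{lemma}

\begin{proof}
Fix $R\subset\Pi$. Restricting to $\Pi$ and dividing by an equation of $R$ defines a linear surjection
\[
A_R\longrightarrow H^0(\Pi,\sO(2))\simeq\CC^6,
\]
which does not vanish at any point of $U_R$. The plane $\Pi$ is a contact plane of $(f,R)$ exactly when the image of $f$ lies in the set $\Sigma$ of non-zero squares. This set is the punctured cone over the Veronese surface, so it is a smooth irreducible threefold, closed in $\CC^6\setminus\{0\}$. Hence being a contact plane is a closed condition on $(f,R,\Pi)$ as long as $f\in U$, which gives properness.

The preimage of $\Sigma$ in $A_R$ is isomorphic to $\Sigma\times\CC^{46}$. Thus $\sX$ is a non-empty open subset of a locally trivial bundle with this fibre over the $11$-dimensional variety of flags $R\subset\Pi$. Likewise, $X_R$ is a non-empty open subset of such a bundle over $\P^3$.
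\end{proof}

\begin{lemma}\label{lem:resolution}
For general $f$, the variety $\wh F$ is a smooth irreducible projective fourfold, $\pr$ is birational, and $\wh\psi=\psi\circ\pr$. In particular, $\wh\psi$ has degree $16$.
\end{lemma}

\begin{proof}
The map $\pr$ is a morphism because the Veronese map is an embedding. Its fibre over $L$ is the projective space of planes $\Pi$ with $L\subset\Pi\subset\Lambda_L$, which is non-empty and connected. As $\wh F$ is projective and $F$ is connected, $\wh F$ is non-empty and connected. By generic smoothness applied to $\sX\to U$, it is smooth of dimension $60-56=4$ for general $f$, hence irreducible. The remaining claims follow from Theorem~\ref{thm:Voisin} and the definition of $\psi$.
\end{proof}

\begin{corollary}\label{cor:degree}
For every line $R\subset\P^5$, the projection $X_R\to U_R$ is generically finite of degree~$16$.
\end{corollary}

\begin{proof}
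Over a general $f$, the morphism $\sX\to\sF$ restricts to $\wh\psi$, so it has degree $16$. Thus $N=16$ on a dense open subset of $\sF$, and hence on a dense open subset of $U_R$ for some $R$. The same then holds for every $R$, because $\GL_6$ preserves $N$ and acts transitively on lines.
\end{proof}

\section{On the branch divisor of \texorpdfstring{$\wh\psi$}{the resolved map}}\label{sec:branching}

The aim of this section is to show that at most two sheets of $\wh\psi$ come together over a general point of a divisor. We first recall the standard local form of a branched covering.

\begin{lemma}\label{lem:local}
Let $q\colon X\to B$ be a proper surjective morphism of degree $d$ between smooth irreducible varieties of dimension $n$. Let $b$ be a general point of a prime divisor $D\subset B$, and let $w_1,\ldots,w_n$ be holomorphic coordinates centred at $b$ with $D=\{w_1=0\}$. Then $q^{-1}(b)$ is a finite set $\{p_1,\ldots,p_k\}$, and there are holomorphic coordinates centred at each $p_i$ in which
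\begin{equation}\label{eq:local}
q(z_1,\ldots,z_n)=(z_1^{e_i},z_2,\ldots,z_n).
\end{equation}
The ramification indices $e_i\geq1$ add up to $d$, and a small loop around $D$ near $b$ permutes the sheets by disjoint cycles of lengths $e_1,\ldots,e_k$.
\end{lemma}

\begin{proof}
The reduced preimage $D'$ of $D$ has pure dimension $n-1$. Since $b$ is general, $D$ is smooth at $b$ and $D'\to D$ is \'etale at every point over $b$; in particular, the fibre is finite. Near $p_i$, the function $w_1\circ q$ is a unit times a power of a local equation of $D'$. Extracting a root of the unit, we write it as $z_1^{e_i}$, where $z_1$ is a local equation of $D'$. The functions $z_j:=w_j\circ q$, for $j\geq 2$, restrict to coordinates on $D'$, which gives \eqref{eq:local}. By properness, these $k$ charts contain all preimages of the points close to $b$, and the last assertion follows.
\end{proof}

The heart of the paper is the following statement, in which the line is fixed and the cubic varies.

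\begin{proposition}\label{prop:key}
Let $R\subset\P^5$ be a line, and let $f$ be a general point of a prime divisor $D\subset U_R$. Then $N(f,R)\geq15$.
\end{proposition}

Before proving it, we derive the corresponding statement for a fixed cubic.

\begin{theorem}\label{thm:simple}
Let $Y$ be a general cubic fourfold, and let $R$ be a general point of any prime divisor of $F$. Then $\wh\psi^{-1}(R)$ has $15$ or $16$ points, and a small loop around the divisor near $R$ acts as a transposition or as the identity.
\end{theorem}

\begin{proof}
Consider the set
\[
Z:=\{(f,R)\in\sF\mid N(f,R)\leq14\}.
\]
It is constructible, because its complement is the image of the locus of pairwise distinct tuples in the $15$-fold fibre product of $\sX$ over $\sF$. By Corollary~\ref{cor:degree} and Proposition~\ref{prop:key}, the fibre of $Z$ over any $R\in\Gr(2,6)$ has codimension at least $2$ in $U_R$. Hence $\dim Z\leq 8+50=58$. As $\dim U=56$, the fibre of $Z$ over a general $f\in U$ has dimension at most $2$.

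For such $f$, a general point of any prime divisor of the fourfold $F$ therefore has at least $15$ preimages. By Lemmas~\ref{lem:resolution} and~\ref{lem:local}, their ramification indices add up to $16$. So they are $(2,1,\ldots,1)$ or $(1,\ldots,1)$, and this is also the cycle type of the loop.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Choose coordinates with $R=V(x_0,x_1,x_2,x_3)$. The planes through $R$ are
\[
\Pi_u:=V(u_ix_j-u_jx_i\mid 0\leq i,j\leq3),\qquad [u]\in\P^3.
\]
By Lemma~\ref{lem:universal} and Corollary~\ref{cor:degree}, we may apply Lemma~\ref{lem:local} to $X_R\to U_R$ at $f$. Let $h:=w_1$ be the local equation of $D$. As $U_R$ is open in $A_R$, the differential $dh_f$ is a non-zero linear form on $A_R$. This space is spanned by the products of $x_0,\ldots,x_3$ with quadratic forms, so we can fix a quadratic form $Q$ such that
\[
v:=\bigl(dh_f(x_0Q),\ dh_f(x_1Q),\ dh_f(x_2Q),\ dh_f(x_3Q)\bigr)\neq0.
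\]
Let $p\in X_R$ be a point over $f$ with ramification index $e\geq2$. We claim that $p=(f,[v])$ and $e=2$. Since $v$ does not depend on $p$ and the indices add up to $16$, this will prove the proposition.

The $z_1$-axis of the chart \eqref{eq:local} at $p$ is a holomorphic arc
\[
\gamma(t)=\bigl(f(t),[u(t)]\bigr)\in X_R\subset U_R\times\P^3
\]
with $\gamma(0)=p$, $\gamma'(0)\neq0$, and $f(t)=f+O(t^e)$. For any $0\leq i,j\leq 3$, the cubic form
\[
g(t):=\bigl(u_i(t)x_j-u_j(t)x_i\bigr)Q\in A_R
\]
vanishes on $\Pi_{u(t)}$. Adding a multiple of it to $f(t)$ does not change the curve cut out on this plane. Hence $\bigl(f(t)+sg(t),[u(t)]\bigr)$ lies in $X_R$ for all small $s$ and $t$. The $z_1$-coordinate of this point is a holomorphic function $\zeta(s,t)$ with $\zeta(0,t)=t$, and \eqref{eq:local} gives
\[
h\bigl(f(t)+sg(t)\bigr)=\zeta(s,t)^e.
\]
Differentiating with respect to $s$ at $s=0$, we obtain
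\[
dh_{f(t)}\bigl(g(t)\bigr)=e\,t^{e-1}\,\partial_s\zeta(0,t)=O(t^{e-1}).
\]
Since $f(t)=f+O(t^e)$, we have $dh_{f(t)}=dh_f+O(t^e)$, and therefore
\begin{equation}\label{eq:gradient}
u_i(t)v_j-u_j(t)v_i=dh_f\bigl(g(t)\bigr)=O(t^{e-1})\qquad\text{for all }i,j.
\end{equation}

Setting $t=0$ in \eqref{eq:gradient} gives $[u(0)]=[v]$, that is, $p=(f,[v])$. Now choose $j$ with $v_j\neq0$. Then $u_j(0)\neq 0$, and \eqref{eq:gradient} becomes
\[
u_i(t)/u_j(t)=v_i/v_j+O(t^{e-1}).
\]
If $e$ were at least $3$, both $[u(t)]$ and $f(t)$ would have zero derivative at $t=0$, contradicting $\gamma'(0)\neq0$. Thus $e=2$, as claimed.
\end{proof}

\section{Transpositions generate the monodromy group of \texorpdfstring{$\psi$}{psi}}\label{sec:monodromy}

In this last section we combine Theorem~\ref{thm:simple} with the simple connectedness of $F$.

Let $Y$ be a general cubic fourfold, and let $F^\circ\subset F$ be a dense Zariski open subset over which $\wh\psi$ is an unramified covering. The monodromy group $\Mon_\psi\subset S_{16}$ is the image of $\pi_1(F^\circ)$ acting on a fibre. By \cite[Section~I]{Har}, it is the Galois group of the Galois closure of the extension of function fields defined by $\psi$. In particular, it depends neither on $F^\circ$ nor on the chosen resolution.

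\begin{theorem}[\textit{cf.} {\cite[Theorem~4.4]{GG}}]\label{thm:main}
For a general cubic fourfold, $\Mon_\psi=S_{16}$.
\end{theorem}

\begin{proof}
We first show that $\Mon_\psi$ is generated by transpositions. There is a closed algebraic subset $T\subset F$ of codimension at least $2$ such that, away from $T$, the set $F\setminus F^\circ$ is a smooth divisor and the conclusion of Theorem~\ref{thm:simple} holds at each of its points. By Theorem~\ref{thm:BD}, any loop in $F^\circ$ bounds a disc in $F$. As $T$ has real codimension at least $4$, we can perturb the disc so that it avoids $T$ and meets $F\setminus F^\circ$ transversally in finitely many points. The loop is then a product of conjugates of small loops around these points, each of which acts as a transposition or as the identity.

Next, $\wh F$ is irreducible by Lemma~\ref{lem:resolution}, so $\wh\psi^{-1}(F^\circ)$ is connected and $\Mon_\psi$ is transitive.

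Finally, write $a\sim b$ if $a=b$ or $(a,b)\in\Mon_\psi$. This is an equivalence relation on $\{1,\ldots,16\}$, because $(a,b)(b,c)(a,b)=(a,c)$ for distinct $a$, $b$, $c$. Each equivalence class is preserved by every transposition in $\Mon_\psi$, and hence by the whole group. By transitivity there is only one class. Thus $\Mon_\psi$ contains all transpositions and equals $S_{16}$.
\end{proof}

\end{document}
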